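\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\adh}{\multimap}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\sqsubseteq}
\DeclareMathOperator{\nf}{nf}
\DeclareMathOperator{\Ack}{Ack}

\begin{document}

\title[Adherence in Basic Parallel Processes]{Adherence in Basic Parallel Processes:\\
Branching Bisimilarity of Normed BPP is Ackermann-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{basic parallel processes, branching bisimilarity, adherence, reset machines}

\begin{abstract}
Basic Parallel Processes, also known as communication-free Petri nets, are one of the basic models of infinite-state concurrent systems. Branching bisimilarity of normed Basic Parallel Processes was shown to be decidable in 2011, but its complexity has remained open.

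We prove that the problem is Ackermann-complete. Both proofs are phrased using the notions of adherence, imitation, and prime ideal, carried over from one-point extensions of convex algebras to monoids of processes. The lower bound holds for every equivalence between branching and weak bisimilarity, and already for the question whether one given silent step preserves the equivalence class. We also show that a Presburger formula for branching bisimilarity, although it always exists, cannot be computed.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how hard it is to decide branching bisimilarity of normed Basic Parallel Processes (BPP). Equivalence checking for infinite-state systems has a long history, see e.g.~\cite{KJ06,Roadmap}, and BPP are among its central models. Without silent steps they are well understood. Strong bisimilarity is decidable~\cite{CHM93} and \textsc{PSpace}-complete~\cite{Srba02,Jancar03}, and on normed BPP it is decidable in polynomial time~\cite{HJM96}.

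Much less is known when silent steps are abstracted away. Czerwi\'nski, Hofman, and Lasota~\cite{CHL14} proved that branching bisimilarity~\cite{GW96} is decidable on normed BPP. They combine two semi-decision procedures, which yields no complexity bound. Stirling~\cite{Stirling01} proved weak bisimilarity decidable for normed BPP with pure generators, see also~\cite{HT12}. The strongest published lower bound that we know of for normed BPP with silent steps is Srba's \textsc{PSpace}-hardness, stated for weak bisimilarity~\cite{Srba03}. For comparison, branching bisimilarity is \textsc{ExpTime}-complete on the sequential counterpart, normed BPA~\cite{Fu13,HH15,YHH17}, and undecidable on normed PA, which contains both classes~\cite{YFHHT14}.

Our approach has a parallel in a different subject. Sokolova and Woracek~\cite{SW18} study how a convex algebra can be extended by one point. They observe that the new point swallows some old elements, which are said to \emph{adhere} to it, and that the other elements form a \emph{prime ideal}. In the algebras they classify, the new point \emph{imitates} a fixed element on this ideal. Conversely, they glue these two behaviours to obtain points with a prescribed set of adherence. Processes modulo bisimilarity form a commutative monoid that is built up one variable at a time, and the same notions make sense there. We use imitation and prime ideals to analyse bisimilarity, and prescribed adherence to program it.

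We address the following questions.
\begin{enumerate}
\item Can the time needed to decide branching bisimilarity of normed BPP be bounded explicitly?
\item Is the problem in \textsc{PSpace}, or at least primitive recursive?
\item Branching bisimilarity is a congruence of a finitely generated commutative monoid, hence definable in Presburger arithmetic~\cite{ES69}. Can a defining formula be computed?
\end{enumerate}

The answers, which are our main results, are as follows.
\begin{enumerate}
\item Yes. The problem is decidable in Ackermannian time, see Theorem~\ref{thm:upper} in Section~\ref{sec:upper}.
\item No. It is Ackermann-hard, see Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. The same lower bound holds for weak bisimilarity on Stirling's class.
\item No, see Corollary~\ref{cor:formula} in Section~\ref{sec:lower}.
\end{enumerate}

From \cite{SW18} we take the concept of adherence and further vocabulary, and no theorem about convex algebras is needed. Several other ingredients have earlier sources. Lexicographic normal forms and the linear bound on their size are due to~\cite{CHL14}. We prove that bound again in Proposition~\ref{prop:imitate}, since we need an explicit constant. Growing a candidate basis until it stabilises is in the spirit of~\cite{JS19}. Silent generators and the forcing of choices are standard in lower bounds for bisimilarity, see e.g.~\cite{JS08,YFHHT14}, and Jan\v{c}ar~\cite{Jancar14} used reset machines to prove Ackermann-hardness of bisimilarity for first-order grammars. To our knowledge, the encoding of reset machines by adherence, in particular of decrements, is new, as are both complexity bounds.

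Apart from elementary properties of bisimilarity, the proofs rely only on the published results collected in Remarks~\ref{rem:imported-upper} and~\ref{rem:imported-lower}.

\section{Basic Parallel Processes}\label{sec:bpp}

Let $V$ be a finite set of \emph{variables}. A \emph{process} is an element of the free commutative monoid over $V$, written multiplicatively with unit $\eps$. Its \emph{size} $|\alpha|$ is the number of its variables, counted with multiplicity. We write $\alpha\dv\beta$ if $\alpha$ divides $\beta$, and $X\in\alpha$ if $X$ occurs in $\alpha$.

\begin{defi}
A \emph{BPP} consists of $V$, a finite set of actions, and a finite set of \emph{rules} $X\step{a}\xi$ with $X$ a variable, $a$ an action, and $\xi$ a process. Such a rule gives a \emph{step} $X\gamma\step{a}\xi\gamma$ for every process $\gamma$. The BPP is \emph{normed} if every variable has a path to $\eps$.
\end{defi}

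One action $\tau$ is \emph{silent} and the others are \emph{visible}. We write $\alpha\Rightarrow\beta$ if a possibly empty path of silent steps leads from $\alpha$ to $\beta$.

\begin{defi}
A symmetric relation $R$ on processes is a \emph{branching bisimulation} if, for $(\alpha,\beta)\in R$, every step $\alpha\step{a}\alpha'$ has an \emph{answer within $R$}, meaning that
\begin{itemize}
\item $a=\tau$ and $(\alpha',\beta)\in R$, or
\item $\beta\Rightarrow\beta_1\step{a}\beta_2$ with $(\alpha,\beta_1)\in R$ and $(\alpha',\beta_2)\in R$.
\end{itemize}
It is a \emph{weak bisimulation} if the same holds with the second alternative replaced by $\beta\Rightarrow\beta_1\step{a}\beta_2\Rightarrow\beta_3$ with $(\alpha',\beta_3)\in R$. The largest such relations are \emph{branching bisimilarity} $\simeq$ and \emph{weak bisimilarity} $\approx$.
\end{defi}

We use the following standard facts, cf.~\cite{GW96,Basten96,CHL14}. Both relations are congruences of the monoid of processes, and ${\simeq}\subseteq{\approx}$. If $\alpha\simeq\beta$, every path from $\alpha$ to $\alpha'$ is \emph{matched} by a path from $\beta$ to some $\beta'\simeq\alpha'$ with the same sequence of visible actions, and likewise for $\approx$. Finally, $\alpha\Rightarrow\beta\Rightarrow\alpha$ implies $\alpha\simeq\beta$.

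The next definition adapts the vocabulary of \cite{SW18}.

\begin{defi}
A process $\delta$ \emph{adheres to} $\theta$, written $\delta\adh\theta$, if $\delta\theta\simeq\theta$. A variable $X$ \emph{imitates} $\gamma$ \emph{at} $\theta$ if $\theta X\simeq\theta\gamma$. A set of processes is an \emph{ideal} if it contains all multiples of its elements. An ideal is \emph{prime} if its complement is a submonoid.
\end{defi}

For a variable, adhering means imitating $\eps$. The processes at which $X$ imitates $\gamma$ form an ideal. Every element of a prime ideal contains a variable that belongs to the ideal.

Adherence of a variable that can vanish silently has a one-sided proof rule.

\begin{lem}\label{lem:rule}
Let $S$ be a set of pairs $(D,\beta)$, where $D$ is a variable with the rule $D\step{\tau}\eps$ and $\beta$ is a process. Set
\[
\widehat S=\{(D\beta\gamma,\beta\gamma)\mid (D,\beta)\in S,\ \gamma\text{ a process}\}\ \cup\ {\simeq}.
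\]
Assume that for each $(D,\beta)\in S$ and each step $D\beta\step{a}\alpha'$ other than $D\beta\step{\tau}\beta$ there is a step $\beta\step{a}\beta'$ with $(\alpha',\beta')\in\widehat S$. Then $D\adh\beta$ for all $(D,\beta)\in S$.
\end{lem}

\begin{proof}
We check that $\widehat S\cup\widehat S^{-1}$ is a branching bisimulation. Pairs in $\simeq$ need no argument, so consider $(D\beta\gamma,\beta\gamma)$. On the left, a step of $\gamma$ is copied, and the step $D\beta\step{\tau}\beta$ makes the two sides equal. The other steps of $D\beta$ are answered by the assumption, since $\widehat S$ is closed under multiplying both components by $\gamma$. A step $\beta\gamma\step{a}\beta'$ on the right is answered by $D\beta\gamma\step{\tau}\beta\gamma\step{a}\beta'$.
\end{proof}

\section{The Problem and Some Examples of Adherence}\label{sec:problem}

\noindent\fbox{\parbox{0.97\textwidth}{
Given a normed BPP and two processes $\alpha$ and $\beta$, decide whether $\alpha\simeq\beta$. What is the complexity of this problem?}}

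\medskip
Let $\Ack$ be the Ackermann function in one argument. Following \cite{Schmitz16}, the class \textsc{Ackermann} consists of the problems decidable in time $\Ack(\pi(s))$ on inputs of size $s$, for some primitive recursive $\pi$. It is closed under complement, and hardness refers to primitive recursive many-one reductions. Theorems~\ref{thm:upper} and~\ref{thm:lower} together give the solution.

\begin{thm}\label{thm:main}
Branching bisimilarity of normed BPP is \textsc{Ackermann}-complete.
\end{thm}

We begin with the three kinds of behaviour on which the lower bound is built.

\begin{exa}\label{ex:adh}
Let $D$ be a variable with the rule $D\step{\tau}\eps$.
\begin{enumerate}
\item Black holes: Let $G$ have the rules $G\step{\tau}GD$ and $G\step{g}\eps$. Then $G\Rightarrow GD\Rightarrow G$, so $D\adh G$, whatever further rules $D$ has.

\item Mixed behaviour: Add $D'$ with the rules $D'\step{\tau}\eps$ and $D'\step{y}\eps$, where $y$ is a fresh action. Then $D$ adheres to $G$ but $D'$ does not, since $G$ can never perform $y$. By choosing what $G$ generates we can let it swallow some variables and spare others, as in the mixed extensions of~\cite{SW18}.

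\item Thresholds: Keep $G$, and let the remaining rules of $D$ and of a variable $A$ be
\[
D\step{x}D,\qquad D\step{a}A,\qquad A\step{a}AA,\qquad A\step{z}G.
\]
Lemma~\ref{lem:rule} applies to $S=\{(D,DD),(D,DA)\}$: the step $DDA\step{a}DAA$ is answered by $DA\step{a}DAA$, and all other visible steps are copied. Hence $D\adh DD$. However, $D$ does not adhere to $D$, because $DD$ can perform $a$ followed by $x$ and $D$ cannot. Thus adherence is sensitive to multiplicities, which will allow us to decrement a counter by exactly one.
\end{enumerate}
\end{exa}

\section{Normal Forms -- The Prime Ideal}\label{sec:prime}

Call a BPP \emph{reduced} if $X\Rightarrow Y\Rightarrow X$ implies $X=Y$ for variables $X,Y$.

\begin{rem}\label{rem:reduced}
It suffices to consider reduced BPP. The relation $\Rightarrow$ between variables is computable in polynomial time, like chain derivations in a context-free grammar. Identify variables with $X\Rightarrow Y\Rightarrow X$, and apply the quotient map $h$ to all rules. The graph of $h$, together with its converse, is a branching bisimulation between the two systems. Indeed, a step of $h(X\gamma)$ that uses the image of $Y\step{a}\xi$, where $h(Y)=h(X)$, is answered by $X\gamma\Rightarrow Y\gamma\step{a}\xi\gamma$. Lifting silent paths in this way also shows that the quotient is reduced. It is normed if the original BPP is.
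\end{rem}

In this section and the next we fix a reduced normed BPP with $n$ variables, whose rules have right-hand sides of size at most $d$.

The \emph{norm} $\|\alpha\|$ is the least number of visible actions on a path from $\alpha$ to $\eps$. It is additive, and $\|\alpha\|=0$ means $\alpha\Rightarrow\eps$. Since $\alpha\simeq\eps$ implies $\alpha\Rightarrow\eps$, bisimilar processes have equal norms.

A path from $\alpha$ to $\beta$ with $m$ visible actions satisfies $\|\alpha\|\le m+\|\beta\|$. We call it \emph{tight} if equality holds. A path is tight if and only if all rules it uses are tight. Every process has a tight path to each of its divisors, and a path that matches a tight path is tight.

\begin{lem}\label{lem:order}
The variables can be ordered as $X_1<\dots<X_n$ such that the following holds. If a tight path leads from a variable $X$ to $\xi$, then either all variables of $\xi$ are smaller than $X$, or $\xi=X\delta$ and every divisor of $\delta$ adheres to $X$.
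\end{lem}

\begin{proof}
Write $Y\preceq X$ if a tight path leads from $X$ to some $Y\delta$. This is a preorder, and $Y\preceq X$ implies $\|Y\|\le\|X\|$. If the two norms are equal, the path is silent and $\|\delta\|=0$. Hence $X\preceq Y\preceq X$ gives $X\Rightarrow Y\Rightarrow X$, and so $X=Y$. Take any linear order extending $\preceq$. If $\xi=X\delta$ and $\delta'\dv\delta$, the same observation gives $X\Rightarrow X\delta\Rightarrow X\delta'\Rightarrow X$, so $\delta'\adh X$.
\end{proof}

We order processes lexicographically: $\alpha<\beta$ if the largest variable whose multiplicities in $\alpha$ and $\beta$ differ occurs less often in $\alpha$. This is a well-order that extends divisibility and is compatible with multiplication. For a variable $Y$, the inequality $\gamma<Y$ says that all variables of $\gamma$ are smaller than $Y$. If all variables of $\theta$ are at least $Y$, then
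\begin{equation}\label{eq:interval}
\theta\le\mu<\theta Y\quad\Longleftrightarrow\quad \mu=\theta\gamma\text{ for some }\gamma<Y.
\end{equation}

\begin{defi}
The \emph{normal form} $\nf(\alpha)$ is the least process branching bisimilar to $\alpha$. We call $\alpha$ \emph{normal} if $\alpha=\nf(\alpha)$. For $Y\in\nu$, the process $\nu_Y$ is obtained from $\nu$ by deleting one copy of $Y$ and all variables smaller than $Y$.
\end{defi}

A tight path from $\alpha=Y_1\cdots Y_m$ to $\beta$ splits into tight paths from $Y_j$ to $\xi_j$ with $\beta=\xi_1\cdots\xi_m$. Fix such a splitting, and say that the occurrence $Y_j$ \emph{survives} if $Y_j\in\xi_j$. Let $\tilde\beta$ arise from $\beta$ by replacing $\xi_j$ with $Y_j$ for all survivors. By Lemma~\ref{lem:order},
\begin{equation}\label{eq:tilde}
\tilde\beta\simeq\beta,\qquad \tilde\beta\le\alpha,\qquad \tilde\beta=\alpha\ \text{ if and only if all occurrences survive}.
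\end{equation}

\begin{lem}\label{lem:nf}
The following properties hold.
\begin{enumerate}
\item Divisors of normal processes are normal.
\item If a tight path leads from $\alpha$ to $\alpha'$, in particular if $\alpha'\dv\alpha$, then $\nf(\alpha')\le\nf(\alpha)$.
\item Let $\alpha\step{a}\alpha'$ be a tight step with $\alpha'\not\simeq\alpha$, and let $\nu=\nf(\alpha)$. Then $\nu_Y\le\nf(\alpha')<\nu_YY$ for some $Y\in\nu$.
\end{enumerate}
\end{lem}

\begin{proof}\hfill
\begin{enumerate}
\item Replacing a divisor by a smaller bisimilar process makes the whole process smaller and preserves its class.
\item Match the path by a tight path from $\nf(\alpha)$ to $\beta\simeq\alpha'$. Then $\nf(\alpha')\le\tilde\beta\le\nf(\alpha)$ by \eqref{eq:tilde}.
\item The step has an answer $\nu\Rightarrow\beta_1\step{a}\beta_2$ with $\beta_1\simeq\nu$ and $\beta_2\simeq\alpha'$, and this path is tight. Split it as above. Since $\nu$ is normal, \eqref{eq:tilde} shows that all occurrences survive in $\beta_1$. The last step changes only one of the $\xi_j$, and $\beta_2\not\simeq\nu$. Hence exactly one occurrence, say of $Y$, does not survive in $\beta_2$. Therefore $\tilde\beta_2=\nu_Y\gamma$ with $\gamma<Y$, and (1) and (2) give $\nu_Y\le\nf(\alpha')\le\nu_Y\gamma<\nu_YY$.\qedhere
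\end{enumerate}
\end{proof}

The next lemma is the counterpart of \cite[Lemma~4.2]{SW18}. For $Y=X_1$ it says that the processes not adhering to $\theta$ form a prime ideal.

\begin{lem}\label{lem:prime}
Let $\theta$ be normal and let all its variables be at least $Y$. Then
\[
P=\{\alpha\mid \nf(\theta\alpha)\ge\theta Y\}
\]
is a prime ideal. Consequently, if $\theta\le\nf(\alpha)<\theta Y\le\nf(\alpha\beta)$, then $\theta Y\le\nf(\alpha W)$ for some variable $W\in\beta$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:nf}(2), $P$ is an ideal and $\nf(\theta\alpha)\ge\theta$ for all $\alpha$. By \eqref{eq:interval}, we have $\alpha\notin P$ if and only if $\theta\alpha\simeq\theta\gamma$ for some $\gamma<Y$. This holds for $\eps$. If $\theta\alpha\simeq\theta\gamma$ and $\theta\alpha'\simeq\theta\gamma'$ with $\gamma,\gamma'<Y$, then $\theta\alpha\alpha'\simeq\theta\gamma\alpha'\simeq\theta\gamma\gamma'$ and $\gamma\gamma'<Y$. Thus $P$ is prime.

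For the second assertion write $\nf(\alpha)=\theta\gamma$ with $\gamma<Y$. Then $\gamma\notin P$ and $\gamma\beta\in P$, so some variable $W\in\beta$ lies in $P$. Hence $\gamma W\in P$, which is the claim.
\end{proof}

\section{Imitation and the Upper Bound}\label{sec:upper}

\begin{thm}\label{thm:upper}
Branching bisimilarity of normed BPP belongs to \textsc{Ackermann}. For every fixed number of variables it is primitive recursive.
\end{thm}

The plan is to glue a bisimulation containing the input pair from finitely many instances of imitation. Set $L=(d+n+1)^{2^n}$.

\begin{defi}
A \emph{patch} is a triple $(\theta,X,\gamma)$ of a process, a variable, and a process with $|\gamma|\le L$. It is \emph{valid} if $X$ imitates $\gamma$ at $\theta$. An \emph{application} of the patch turns a process $\theta X^m\rho$ into $\theta\gamma^m\rho$, for any $m\in\mathbb N$ and any $\rho$.
\end{defi}

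Applying a valid patch preserves the class modulo $\simeq$. The following is a quantitative form of the analysis of normal forms in~\cite{CHL14}.

\begin{prop}\label{prop:imitate}
Every process $\alpha$ satisfies $|\nf(\alpha)|\le L|\alpha|$. Moreover, $\nf(\alpha)$ is obtained from $\alpha$ by at most $n$ applications of valid patches whose first components divide $\nf(\alpha)$.
\end{prop}

\begin{proof}
Let $L_j=(d+n+1)^{2^j-1}$. We prove the following statement by induction on $j$. The case $j=n$ gives the proposition.
\begin{quote}
Let $\theta$ contain only variables among $X_{j+1},\dots,X_n$, let $\alpha,\gamma$ contain only variables among $X_1,\dots,X_j$, and let $\nf(\theta\alpha)=\theta\gamma$. Then $|\gamma|\le L_j|\alpha|$, and $\theta\gamma$ is obtained from $\theta\alpha$ by at most $j$ applications of valid patches whose first components divide $\theta\gamma$.
\end{quote}
For $j=0$ there is nothing to prove. Let $j>0$ and $X=X_j$. Write $\alpha=X^r\alpha'$ and $\gamma=X^s\gamma'$ with $\alpha',\gamma'<X$. Then $s\le r$, and $\eta=\theta X^s$ is normal. If $s=r$, apply the induction hypothesis to $\eta,\alpha',\gamma'$.

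Assume $s<r$. By Lemma~\ref{lem:nf}(2) we have $\eta\le\nf(\eta X)\le\eta\gamma'<\eta X$. Hence
\[
\nu:=\nf(\eta X)=\eta\gamma_0\quad\text{with }\gamma_0<X.
\]
We claim that $|\gamma_0|\le K$, where $K=(d+n+1)L_{j-1}\le L$. Given the claim, $(\eta,X,\gamma_0)$ is a valid patch and turns $\theta\alpha$ into $\eta\gamma_0^{r-s}\alpha'$. The induction hypothesis supplies the remaining applications, as well as the estimate
\[
|\gamma|\le s+L_{j-1}\big(K(r-s)+|\alpha'|\big)\le KL_{j-1}|\alpha|=L_j|\alpha|.
\]

To prove the claim, assume $\gamma_0\ne\eps$ and let $Z$ be the least variable of $\gamma_0$. Then $\nu=\nu_ZZ$, the process $\nu_Z$ is normal, and $\eta\dv\nu_Z$. Match a tight path from $\nu$ to $\nu_Z$ by a tight path from $\eta X$ to some $\beta\simeq\nu_Z$. As $\nu_Z\not\simeq\nu$, \eqref{eq:tilde} gives
\[
\eta\le\nu_Z\le\tilde\beta<\eta X.
\]
So some occurrence in $\eta X$ does not survive. If this happened to a variable larger than $X$, or to two copies of $X$, we would have $\tilde\beta<\eta$. Thus $\tilde\beta=\eta\zeta$, where a tight path leads from $X$ to $\zeta$ and $X\notin\zeta$.

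The first step on this path after which $X$ is absent has the form $X\delta\step{a}\xi\delta$ for a tight rule $X\step{a}\xi$. By Lemma~\ref{lem:order}, $\xi\delta<X$ and all divisors of $\delta$ adhere to $X$. For $\delta'\dv\delta$ put
\[
\mu(\delta')=\nf(\eta\xi\delta').
\]
By Lemma~\ref{lem:nf}(2), $\mu(\delta')$ does not decrease when variables are added to $\delta'$, and $\mu(\delta)\ge\nf(\eta\zeta)=\nu_Z$. Furthermore, $\eta X\delta'\step{a}\eta\xi\delta'$ is a tight step whose source has normal form $\nu$, so $\mu(\delta')\le\nu$.

Suppose $\mu(\delta')<\nu_Z$. Lemma~\ref{lem:nf}(3) yields $Y\in\nu$ with $\nu_Y\le\mu(\delta')<\nu_YY$. Then $Y\neq Z$, so $Y>Z$ and $\nu_YY\le\nu_Z\le\mu(\delta)$. By Lemma~\ref{lem:prime} there is a variable $W$ with $\delta'W\dv\delta$ and $\mu(\delta'W)\ge\nu_YY$. We repeat this, starting from $\delta'=\eps$. No $Y$ can come up twice, so we arrive at $\delta'$ with $|\delta'|\le n$ and $\nu_Z\le\mu(\delta')\le\nu_ZZ$.

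By \eqref{eq:interval}, $\nu_Z\dv\mu(\delta')$ and $\mu(\delta')=\eta\gamma''$ with $\gamma''<X$. The induction hypothesis for $\eta,\xi\delta',\gamma''$ now gives
\[
|\gamma_0|\le 1+|\gamma''|\le 1+L_{j-1}(d+n)\le K.\qedhere
\]
\end{proof}

The proposition bounds what a variable needs to imitate. It does not tell at which processes it does so. To deal with this we need the following facts.

\begin{rem}\label{rem:imported-upper}\hfill
\begin{enumerate}
\item Identify processes with vectors in $\mathbb N^n$. A Presburger formula defining $\Rightarrow$ can be computed from the BPP in elementary time, by Esparza's characterisation of reachability~\cite{Esparza97}.
\item Presburger arithmetic has quantifier elimination in elementary time~\cite{Oppen78}. Hence truth of sentences is decidable in elementary time, and a satisfiable formula has a solution bounded by an elementary function of its length.
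\item Let $f$ be a strictly increasing primitive recursive function. Let $u_0,\dots,u_{T-1}\in\mathbb N^k$ be such that no $s<t$ satisfy $u_s\le u_t$ componentwise, and such that the entries of $u_t$ are at most $f^t(M)$. Then $T\le\Ack(\pi(k+M))$ for a primitive recursive $\pi$ depending only on $f$. For fixed $k$, there is a bound that is primitive recursive in $M$. See \cite{FFSS11,Schmitz16}.
\item For primitive recursive $\pi_1,\pi_2$ there is a primitive recursive $\pi$ with $\pi_1\circ\Ack\circ\,\pi_2\le\Ack\circ\,\pi$, see \cite{Schmitz16}.
\end{enumerate}
\end{rem}

For a finite set $B$ of patches, let $R_B$ consist of the pairs $(\alpha,\beta)$ such that some process is obtained both from $\alpha$ and from $\beta$ by at most $n$ applications of patches in $B$. This relation is symmetric. One application of a fixed patch is an existential linear condition, so a Presburger formula for $R_B$ is computable in polynomial time from $B$.

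Let $B(N)$ be the set of all valid patches $(\theta,X,\gamma)$ with $|\theta|\le N$. Then $R_{B(N)}\subseteq{\simeq}$, and Proposition~\ref{prop:imitate} gives
\begin{equation}\label{eq:complete}
\alpha\simeq\beta\ \text{ and }\ L|\alpha|\le N\quad\Longrightarrow\quad(\alpha,\beta)\in R_{B(N)}.
\end{equation}
No bound on $|\beta|$ is needed here, because $\alpha$ and $\beta$ have the same normal form.

\begin{lem}[Gluing Lemma]\label{lem:glue}
There is a strictly increasing elementary function $f$, independent of the BPP, with the following property. Let $N$ be at least $L$ and at least the size of the BPP. Assume that for every $(\theta,X,\gamma)\in B(f(N))$ there is $(\theta',X,\gamma)\in B(N)$ with $\theta'\dv\theta$. Then $R_{B(N)}$ is a branching bisimulation.
\end{lem}

\begin{proof}
Call $(\alpha,\beta)\in R_{B(N)}$ \emph{defective} if some step of $\alpha$ has no answer within $R_{B(N)}$. The set $B(N)$ has at most $n(N+1)^{2n}$ elements. By Remark~\ref{rem:imported-upper}(1), the defective pairs are therefore defined by a Presburger formula whose length is elementary in $N$. By Remark~\ref{rem:imported-upper}(2) there is an increasing elementary function $e$, independent of the BPP, such that whenever a defective pair exists, there is one with $|\alpha|\le e(N)$. Set $f(N)=N(e(N)+N)$.

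Under the assumption of the lemma, every application of a patch in $B(f(N))$ is also an application of a patch in $B(N)$. Thus $R_{B(N)}=R_{B(f(N))}$. Let $(\alpha,\beta)\in R_{B(N)}$ with $|\alpha|\le e(N)$, and let $\alpha\step{a}\alpha'$. Since $\alpha\simeq\beta$, this step has an answer within $\simeq$. Each pair involved in that answer has first component $\alpha$ or $\alpha'$, and both have size at most $e(N)+d\le f(N)/L$. By \eqref{eq:complete}, it is an answer within $R_{B(f(N))}$. Hence no pair is defective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\alpha,\beta$ be the input processes. By Remark~\ref{rem:reduced} we may assume that the BPP is reduced. Let $N_0$ be the maximum of $L$, $L|\alpha|$, and the size of the input, and set $N_{t+1}=f(N_t)$.

Suppose that the assumption of the Gluing Lemma fails for $N_0,\dots,N_{T-1}$. For each $t<T$ choose a patch $(\theta,X,\gamma)\in B(N_{t+1})$ witnessing the failure for $N_t$, and encode it as
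\[
u_t=\big(\theta,\ X,\ \gamma,\ (L,\dots,L)-\gamma\big)\in\mathbb N^{4n}.
\]
An inequality $u_s\le u_t$ means that the two patches have the same $X$ and $\gamma$, and that the first component of the former divides that of the latter. For $s<t$ this is impossible, since the former patch lies in $B(N_t)$. The entries of $u_t$ are at most $f^t(N_1)$. Thus $T\le T^*:=\Ack(\pi(4n+N_1))$ by Remark~\ref{rem:imported-upper}(3).

It follows that $R_{B(N_t)}$ is a branching bisimulation for some $t\le T^*$. If $\alpha\simeq\beta$, it contains $(\alpha,\beta)$ by \eqref{eq:complete}.

The algorithm computes $N_{T^*}$ and runs through all sets $B$ of patches, valid or not, whose first components have size at most $N_{T^*}$. It accepts if, for one of them, $R_B$ is a branching bisimulation containing $(\alpha,\beta)$. This condition is a Presburger sentence. Acceptance implies $\alpha\simeq\beta$, and we have just shown the converse. The running time is primitive recursive in $T^*$ and the input size, so Remark~\ref{rem:imported-upper}(4) places the problem in \textsc{Ackermann}. For fixed $n$, use the primitive recursive bound of Remark~\ref{rem:imported-upper}(3) as $T^*$.
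\end{proof}

\section{Adherence and the Lower Bound}\label{sec:lower}

In this section we express nontermination of reset machines as adherence. Following~\cite{Stirling01,HT12}, a variable $X$ of a normed BPP is a \emph{generator} if $X\Rightarrow X\delta$ for some $\delta\neq\eps$ of norm zero. It is \emph{pure} if $X\Rightarrow\xi$ and $\|\xi\|=\|X\|$ imply $X\in\xi$.

\begin{thm}\label{thm:lower}
Let $\sim$ be any notion of equivalence with ${\simeq}\subseteq{\sim}\subseteq{\approx}$. It is \textsc{Ackermann}-hard to decide whether $DE\sim E$, given a normed BPP all of whose generators are pure, a variable $D$ with the rule $D\step{\tau}\eps$, and a variable $E$.
\end{thm}

\begin{defi}
A \emph{reset machine} has finitely many counters and a finite set $Q$ of states. Each state $q$ carries one instruction, which determines the successors of a \emph{configuration} $(q,v)$, where $v$ assigns natural numbers to the counters.
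\begin{itemize}
\item For $\mathsf{inc}(i,p)$, $\mathsf{dec}(i,p)$, and $\mathsf{reset}(i,p)$, the successor is $(p,v')$. Here $v'$ arises from $v$ by changing $v_i$ to $v_i+1$, $\max(v_i-1,0)$, and $0$, respectively.
\item For $\mathsf{test}(i,p)$, the successor is $(p,v)$ if $v_i>0$, and there is none otherwise.
\item For $\mathsf{choice}(p,p')$, the successors are $(p,v)$ and $(p',v)$.
\end{itemize}
A configuration is \emph{live} if an infinite run starts in it.
\end{defi}

The usual blocking decrement is a test followed by a decrement. Thus these machines simulate reset Petri nets, and counter machines in which zero tests act as resets, in a way that preserves existence of infinite runs.

\begin{rem}\label{rem:imported-lower}
Let a reset machine and a state $q_0$ be given.
\begin{enumerate}
\item Deciding whether $(q_0,0)$ is live is \textsc{Ackermann}-hard. This is the complement of the termination problem treated by Schnoebelen~\cite{Schnoebelen10}, see also~\cite{Schmitz16}.
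\item It is undecidable whether $(q_0,v)$ is live for some $v$ that vanishes outside one given counter. This is due to Mayr~\cite{Mayr03}.
\end{enumerate}
\end{rem}

Let a machine with counters $1,\dots,k$ be given. We add a counter $0$, and insert on every edge of the control graph a fresh state that resets counter $0$. This does not affect liveness. Afterwards no state is its own successor, the two targets of a choice differ, the successor of each decrement resets counter $0$, and only resets mention counter $0$. We call $(q,v)$ \emph{proper} if $v_0=0$ or $q$ resets counter $0$. Successors of proper configurations are proper.

The associated BPP has three kinds of variables:
\begin{itemize}
\item \emph{light} variables $D_q$ for $q\in Q$,
\item \emph{heavy} variables $E,C_0,\dots,C_k$,
\item \emph{holes} $G_s$ for $s\in Q\cup\{*\}$, where $*\notin Q$.
\end{itemize}
For all $q\in Q$, all $s\in Q\cup\{*\}$, and all heavy variables $H$ it has the rules
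\[
D_q\step{\tau}\eps,\qquad G_s\step{\tau}G_sD_q\ \ (q\ne s),\qquad G_s\step{g}\eps,\qquad H\step{z}G_*.
\]
In addition, each state $q$ contributes the following rules, where $a_q,b_q,x_q$ are visible actions private to $q$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l|l}
\text{instruction}&\text{rules of }D_q&\text{keeping rules}&\text{consuming rule}\\\hline
\mathsf{inc}(i,p)&D_q\step{a_q}D_pC_i&E\step{a_q}EC_i&\\\hline
\mathsf{test}(i,p)&D_q\step{a_q}D_p&C_i\step{a_q}C_i&\\\hline
\mathsf{choice}(p,p')&D_q\step{a_q}D_pD_{p'}&E\step{a_q}ED_p&\\
&&E\step{a_q}ED_{p'}&\\\hline
\mathsf{reset}(i,p)&D_q\step{a_q}D_p&E\step{a_q}E&C_i\step{b_q}G_q\\\hline
\mathsf{dec}(i,p)&D_q\step{a_q}D_pC_0&E\step{a_q}EC_0&C_i\step{b_q}G_qD_q\\
&D_q\step{x_q}D_qD_p&E\step{x_q}ED_q&\\
&&C_0\step{a_q}C_0D_pC_0&
\end{array}
\]
This BPP is normed and has polynomial size. Its generators are the holes, and they are pure. As in Example~\ref{ex:adh}(1),
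\begin{equation}\label{eq:hole}
D_q\adh G_s\qquad\text{for }s\ne q.
\end{equation}
Counter values $v$ are represented by $[v]=EC_0^{v_0}\cdots C_k^{v_k}$.

The intuition is as follows. Someone who wants to tell $D_q[v]$ from $[v]$ would like to remove heavy variables, since they answer the steps of $D_q$. Every removal creates a hole, and each hole except $G_q$ swallows the difference $D_q$. If $q$ is a reset, all copies of $C_i$ can be removed through $G_q$. If $q$ is a decrement, each removal also puts a copy of $D_q$ on both sides. By the threshold of Example~\ref{ex:adh}(3), a second removal then makes the two sides equivalent.

\begin{prop}\label{prop:reduction}
For a proper configuration $(q,v)$ the following are equivalent.
\begin{enumerate}
\item $(q,v)$ is live.
\item $D_q[v]\simeq[v]$.
\item $D_q[v]\approx[v]$.
\end{enumerate}
\end{prop}

The implication from (2) to (3) is clear. We prove the other two separately.

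\begin{proof}[Proof of Proposition~\ref{prop:reduction}; (1) implies (2)]
We apply Lemma~\ref{lem:rule} to the set $S$ of the following pairs.
\begin{enumerate}
\item[(a)] $(D_q,[v])$ for live $(q,v)$, where we require $v_i=0$ if $q$ carries $\mathsf{reset}(i,p)$.
\item[(b)] $(D_q,D_q[v])$ where $q$ carries $\mathsf{dec}(i,p)$ and $(p,v)$ is live.
\item[(c)] $(D_q,D_qD_q)$ where $q$ carries a decrement.
\item[(d)] $(D_q,D_qC_0)$ where $q$ carries a decrement.
\end{enumerate}
If $q$ resets counter $i$, liveness of $(q,v)$ does not depend on $v_i$. Therefore
\begin{equation}\label{eq:live}
(D_q[v]\gamma,[v]\gamma)\in\widehat S\qquad\text{for all live }(q,v)\text{ and all }\gamma.
\end{equation}
As $\simeq$ is a congruence, it suffices to verify the assumption of the lemma. Let $(D_q,\beta)\in S$. The process $D_q\beta$ consists of heavy variables and copies of $D_q$.

A step of a heavy variable is answered in $\beta$ by the same rule. For a keeping rule, the result is the original pair multiplied by a common process. If the rule creates a hole $G_s$ with $s\ne q$, the results are bisimilar by \eqref{eq:hole}. The only remaining rule is the one labelled $b_q$. For a reset it is not applicable, since $v_i=0$. For a decrement $\mathsf{dec}(i,p)$ we have $i\neq0$, so it is applicable only in (a) and (b). In (a) it leads to the pair (b) for the successor of $(q,v)$, multiplied by $G_q$. In (b) it leads to a multiple of the pair (c).

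The silent step of a copy of $D_q$ is exempt, so it remains to consider the visible steps of $D_q$.
\begin{enumerate}
\item[(a)] For an increment, a test, or a reset, answer with the keeping rule of $q$. For a test this is possible because $(q,v)$ is live. The result is $(D_p[v'],[v'])$, where $(p,v')$ is the successor of $(q,v)$, and \eqref{eq:live} applies.

For a choice, one successor is live, say $(p,v)$. Answering with $E\step{a_q}ED_{p'}$ gives $(D_p[v]D_{p'},[v]D_{p'})$, and \eqref{eq:live} applies.

For a decrement, answer $a_q$ and $x_q$ with the rules of $E$. This gives $(D_p[v]C_0,[v]C_0)$ and $(D_p[v]D_q,[v]D_q)$. The successor $(p,v')$ is live and $[v']\dv[v]$, so \eqref{eq:live} applies to both.
\item[(b)] Copy the step $x_q$, which multiplies the pair by $D_p$. Answer $a_q$ with the rule of $E$. This gives $(D_p[v]D_qC_0,[v]D_qC_0)$, and \eqref{eq:live} applies.
\item[(c)] Copy both steps. For $x_q$ we obtain the pair (c), and for $a_q$ the pair (d), each multiplied by $D_p$.
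\item[(d)] Copy the step $x_q$. Answer $a_q$ with $C_0\step{a_q}C_0D_pC_0$, after which both sides equal $D_qD_pC_0C_0$.\qedhere
\end{enumerate}
\end{proof}

For the remaining implication we need a strong form of non-adherence. Call a process light, respectively heavy, if all its variables are.

\begin{defi}
The variable $D_q$ is \emph{exposed} at a heavy process $c$ if, for all light $\lambda,\rho$ with $\lambda c\approx\rho c$, we have $D_q\in\lambda\Leftrightarrow D_q\in\rho$.
\end{defi}

In other words, weak bisimilarity in the presence of $c$ respects the prime ideal of light processes generated by $D_q$.

\begin{lem}\label{lem:exposed}
Let $c$ be heavy.
\begin{enumerate}
\item If $D_q$ is exposed at $c$, then $D_qc\not\approx c$, and $D_q$ is exposed at every divisor of $c$.
\item If $D_q$ is not exposed at $c$, then $D_qc\approx\rho c$ for a light $\rho$ that contains neither $D_q$ nor any variable exposed at $c$.
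\item Let $\rho$ be light. A path from $\rho c$ whose sequence of visible actions is $a_q$ or $x_q$ consists of one step with that label and of steps erasing light variables.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) follows from the definition, since $\approx$ is a congruence. In a process without holes, every silent step erases a light variable. Rules labelled $a_q$ or $x_q$ create no holes, and (3) follows.

For (2), let $\lambda c\approx\rho_0c$ with $D_q\in\lambda$ and $D_q\notin\rho_0$. Matching $\lambda c\Rightarrow D_qc$ gives $D_qc\approx\rho c$ with $\rho\dv\rho_0$. Thus $D_q\notin\rho$, and an exposed variable in $\rho$ would have to be $D_q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}; (3) implies (1)]
Let $(q,v)$ be proper and not live. By K\H{o}nig's lemma its runs have a maximal length. We show by induction on this length that $D_q$ is exposed at $[v]$, which suffices by Lemma~\ref{lem:exposed}(1). By the induction hypothesis, $D_p$ is exposed at $[v']$ for each successor $(p,v')$. We use Lemma~\ref{lem:exposed}(3) throughout.

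\smallskip
\emph{Increment, test, and choice.} Here $[v]\dv[v']$, so the variables $D_p$ of the successors are exposed at $[v]$ too. Suppose $D_q$ is not exposed at $[v]$, and take $\rho$ from Lemma~\ref{lem:exposed}(2). Since $D_q\notin\rho$, the $a_q$-step of $D_q$ in $D_q[v]$ must be matched in $\rho[v]$ by a keeping rule. For a test with $v_i=0$ none is applicable. In all other cases both sides arrive at the heavy part $[v']$. The left side then contains the variables of all successors, while the right side lacks at least one. This contradicts the induction hypothesis.

\smallskip
\emph{Reset.} Let $q$ carry $\mathsf{reset}(i,p)$, and let $(p,v')$ be the successor. The argument just given, with $v'$ in place of $v$, shows that $D_q$ is exposed at $[v']$.

Now let $\lambda[v]\approx\rho[v]$ with $\lambda,\rho$ light and $D_q\in\lambda$. The left side performs $(b_q\,g)^{v_i}$ and reaches $\lambda[v']$. On a matching path, each $b_q$ turns one $C_i$ into $G_q$, and the following $g$ removes this hole. So that path ends in $\rho'[v']$ with $\rho'$ light, and $D_q\in\rho'$ because $D_q$ is exposed at $[v']$. Since $G_q$ does not generate $D_q$, we conclude that $D_q\in\rho$.

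\smallskip
\emph{Decrement.} Let $q$ carry $\mathsf{dec}(i,p)$, let $(p,v')$ be the successor, and put $c=[v']$. Since $(q,v)$ is proper, $C_0\notin c$. The state $p$ resets counter $0$. Hence raising that counter to $1$ in $(p,v')$ gives a proper configuration with the same maximal run length as $(p,v')$. By the induction hypothesis, $D_p$ is exposed at $cC_0$, and thus at $c$.

We first show that $D_q$ is exposed at $cC_0$. Otherwise $D_qcC_0\approx\rho cC_0$ with $D_q,D_p\notin\rho$. The step $D_qcC_0\step{x_q}D_qD_pcC_0$ can only be matched by means of $E\step{x_q}ED_q$. This creates no $D_p$, contradicting that $D_p$ is exposed at $cC_0$.

If $v_i=0$, then $[v]=c$ and we are done. Let $v_i>0$, so that $[v]=cC_i$, and suppose that $D_q$ is not exposed at $[v]$. Then $D_qcC_i\approx\rho cC_i$ for a light $\rho$ with $D_q\notin\rho$. Performing $b_q\,g$ on the left yields
\[
D_qD_qc\approx\rho'c
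\]
for a light $\rho'$. It contains at most one copy of $D_q$, namely the one created by the $b_q$-step. It contains no $D_p$, as $D_p$ is exposed at $c$.

Now consider the step $D_qD_qc\step{a_q}D_qD_pcC_0$. Since $C_0\notin c$, a matching path uses either $E\step{a_q}EC_0$ or $D_q\step{a_q}D_pC_0$. In both cases it ends with heavy part $cC_0$. In the first case its light part lacks $D_p$, and in the second it lacks $D_q$. Both variables are exposed at $cC_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The configuration $(q_0,0)$ is proper and $[0]=E$. By Proposition~\ref{prop:reduction}, it is live if and only if $D_{q_0}E\sim E$. Now use Remark~\ref{rem:imported-lower}(1).
\end{proof}

The algorithm of Section~\ref{sec:upper} finds a bisimulation that is large enough for the given pair, but need not find $\simeq$ itself. This cannot be remedied.

\begin{cor}\label{cor:formula}
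No algorithm computes, from a normed BPP, a Presburger formula defining its branching bisimilarity.
\end{cor}

\begin{proof}
With such a formula we could decide, for a given counter $i\neq0$, whether $D_{q_0}EC_i^m\simeq EC_i^m$ for some $m$. By Proposition~\ref{prop:reduction} this contradicts Remark~\ref{rem:imported-lower}(2).
\end{proof}

\section{Conclusions}

We have shown that branching bisimilarity of normed BPP is \textsc{Ackermann}-complete. The equivalence is determined by the ideals on which variables imitate processes of bounded size, and a given pair can be verified from a part of these ideals of Ackermannian size. Already the ideals on which a variable adheres can encode the nonterminating configurations of a reset machine. This gives the matching lower bound and shows that the full equivalence has no computable Presburger description.

Two questions suggest themselves. One is how the complexity grows with the number of variables, since our reduction spends variables on control states as well as on counters. The other is whether weak bisimilarity on Stirling's class, which is \textsc{Ackermann}-hard by Theorem~\ref{thm:lower}, also belongs to \textsc{Ackermann}.

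\begin{thebibliography}{99}

\bibitem{Basten96}
T.~Basten. Branching bisimilarity is an equivalence indeed! \emph{Inform. Process. Lett.}, 58(3):141--147, 1996.

\bibitem{CHM93}
S.~Christensen, Y.~Hirshfeld, and F.~Moller. Bisimulation equivalence is decidable for basic parallel processes. In \emph{Proc.~CONCUR}, LNCS~715, 1993.

\bibitem{CHL14}
W.~Czerwi\'nski, P.~Hofman, and S.~Lasota. Decidability of branching bisimulation on normed commutative context-free processes. \emph{Theory Comput. Syst.}, 55(1):136--169, 2014. Conference version in \emph{Proc.~CONCUR}, 2011.

\bibitem{ES69}
S.~Eilenberg and M.-P.~Sch\"utzenberger. Rational sets in commutative monoids. \emph{J.~Algebra}, 13:173--191, 1969.

\bibitem{Esparza97}
J.~Esparza. Petri nets, commutative context-free grammars, and basic parallel processes. \emph{Fund. Inform.}, 31(1):13--25, 1997.

\bibitem{FFSS11}
D.~Figueira, S.~Figueira, S.~Schmitz, and Ph.~Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's Lemma. In \emph{Proc.~LICS}, 2011.

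\bibitem{Fu13}
Y.~Fu. Checking equality and regularity for normed BPA with silent moves. In \emph{Proc.~ICALP}, 2013.

\bibitem{GW96}
R.~J. van Glabbeek and W.~P. Weijland. Branching time and abstraction in bisimulation semantics. \emph{J.~ACM}, 43(3):555--600, 1996.

\bibitem{HH15}
C.~He and M.~Huang. Branching bisimilarity on normed BPA is EXPTIME-complete. In \emph{Proc.~LICS}, 2015.

\bibitem{HJM96}
Y.~Hirshfeld, M.~Jerrum, and F.~Moller. A polynomial-time algorithm for deciding bisimulation equivalence of normed basic parallel processes. \emph{Math. Structures Comput. Sci.}, 6(3):251--259, 1996.

\bibitem{HT12}
P.~Hofman and P.~Totzke. Approximating weak bisimilarity of basic parallel processes. In \emph{Proc.~EXPRESS/SOS}, 2012. arXiv:1208.2751.

\bibitem{Jancar03}
P.~Jan\v{c}ar. Strong bisimilarity on basic parallel processes is PSPACE-complete. In \emph{Proc.~LICS}, 2003.

\bibitem{Jancar14}
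P.~Jan\v{c}ar. Equivalences of pushdown systems are hard. In \emph{Proc.~FOSSACS}, LNCS~8412, 2014.

\bibitem{JS19}
P.~Jan\v{c}ar and S.~Schmitz. Bisimulation equivalence of first-order grammars is ACKERMANN-complete. In \emph{Proc.~LICS}, 2019.

\bibitem{JS08}
P.~Jan\v{c}ar and J.~Srba. Undecidability of bisimilarity by Defender's forcing. \emph{J.~ACM}, 55(1), 2008.

\bibitem{KJ06}
A.~Ku\v{c}era and P.~Jan\v{c}ar. Equivalence-checking on infinite-state systems: Techniques and results. \emph{Theory Pract. Log. Program.}, 6(3):227--264, 2006.

\bibitem{Mayr03}
R.~Mayr. Undecidable problems in unreliable computations. \emph{Theoret. Comput. Sci.}, 297:337--354, 2003.

\bibitem{Oppen78}
D.~C. Oppen. A $2^{2^{2^{pn}}}$ upper bound on the complexity of Presburger arithmetic. \emph{J.~Comput. System Sci.}, 16(3):323--332, 1978.

\bibitem{Schmitz16}
S.~Schmitz. Complexity hierarchies beyond Elementary. \emph{ACM Trans. Comput. Theory}, 8(1), 2016.

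\bibitem{Schnoebelen10}
Ph.~Schnoebelen. Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets. In \emph{Proc.~MFCS}, LNCS~6281, 2010.

\bibitem{SW18}
A.~Sokolova and H.~Woracek. Termination in convex sets of distributions. \emph{Log. Methods Comput. Sci.}, 14(4:17), 2018.

\bibitem{Srba02}
J.~Srba. Strong bisimilarity and regularity of basic parallel processes is PSPACE-hard. In \emph{Proc.~STACS}, 2002.

\bibitem{Srba03}
J.~Srba. Complexity of weak bisimilarity and regularity for BPA and BPP. \emph{Math. Structures Comput. Sci.}, 13(4):567--587, 2003.

\bibitem{Roadmap}
J.~Srba. Roadmap of infinite results. Online survey, version of October 2013.

\bibitem{Stirling01}
C.~Stirling. Decidability of weak bisimilarity for a subset of basic parallel processes. In \emph{Proc.~FOSSACS}, LNCS~2030, 2001.

\bibitem{YFHHT14}
Q.~Yin, Y.~Fu, C.~He, M.~Huang, and X.~Tao. Branching bisimilarity checking for PRS. In \emph{Proc.~ICALP}, 2014. arXiv:1402.0050.

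\bibitem{YHH17}
Q.~Yin, M.~Huang, and C.~He. Two lower bounds for BPA. arXiv:1702.05578, 2017.

\end{thebibliography}
\end{document}
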